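# Permanent localization of bosons in an optical lattice: Rigorous results for disorder-free traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of lattice bosons in a smooth trap show a relaxing centre surrounded by frozen wings. We prove that such wings can stay frozen for all times, uniformly in the system size, at positive density and without disorder. The model is the Bose-Hubbard chain with arbitrary hopping and interaction and no occupation cutoff. The trap has the shape $\cosh(\kappa|j-i_0|^\beta)$ with $0.9\le\beta\le1$, and any tilt or harmonic term may be added. The result holds for almost every $\kappa>0$, however small, provided the trap centre is not a symmetry point of the lattice. The probability of finding the wings changed is bounded, to leading exponential order, by the inverse square of the local field, and the entanglement entropy stays bounded. In a mirror-symmetric harmonic trap, by contrast, the long-time average of the imbalance is exactly zero for almost all couplings.

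## I. Introduction

Every simulation stops at some time, while localization is a claim about all times. Interacting systems are expected to forget their initial state, and the best known exception is many-body localization (MBL) in strong disorder [1]. Even there proofs are scarce. Imbrie's argument [2] assumes a bound on level attraction. That assumption was recently avoided for chains with a heavy-tailed distribution of weak links [3]. Localization has also been proved for the quantum sun model with rapidly decaying couplings [4]. These proofs use independent random parameters at every site.

A tilt of the lattice was proposed as a substitute for disorder [5,6], and signatures of such Stark MBL have been observed [7]. Later work found slow transport in tilted chains [8] and showed that a discrete symmetry can exclude localization at infinite time [9]. The rigorous all-time localization results known to us concern a fixed number of particles. De Roeck, Hannani, Lerose and Vandenbosch proved that the spectrum is then pure point [10]. Shang, Kim and Kuwahara proved confinement of fermions on a half-line, with constants that grow with the particle number [11]. Neither result applies at positive density.

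Bosons were studied numerically by Yao and Zakrzewski [12], following Refs. [13,14]. In a harmonic trap with 64 sites, followed for hundreds of tunnelling times, they found that the centre relaxes while the wings keep their initial pattern. They traced this to the local field and suggested that it is generic for slowly varying potentials. They left open whether it persists for larger systems and longer times. There are two reasons for doubt. A thermal region can delocalize its surroundings through an avalanche [15], and bosons can gather on one site in arbitrary numbers.

Here we prove that the wings stay frozen forever in a family of deterministic traps that has the harmonic trap as a limit. To our knowledge this is the first proof of all-time localization at positive density in a smooth disorder-free potential with an exponentially dense many-body spectrum. A single parameter of the trap takes over the role of the random fields, and nothing is assumed about level statistics.

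Section II states the theorem. Section III controls the resonances, and Sec. IV completes the proof and derives its consequences. Section V shows that in the symmetric harmonic trap of Ref. [12] the staggered pattern is eventually lost.

## II. The Hamiltonian and its invariant subspaces

Let $r_j=|j-i_0|$ be the distance of site $j$ from the trap centre. For integer $X$ put $\Lambda_X=\{j: r_j\le X\}$. On the chain $\Lambda_L$ we consider

$$
H_L=-J\sum_j(b_j^\dagger b_{j+1}+\mathrm{h.c.})+\frac U2\sum_j\hat n_j(\hat n_j-1)+\sum_j\mu_j\hat n_j, \tag{1}
$$

$$
\mu_j=\frac{A}{\kappa^2}\left[\cosh(\kappa r_j^{\beta})-1\right]+v_j . \tag{2}
$$

The following data are fixed throughout:

- real couplings $J$, $U$, and $A\ne0$ of either sign;
- an exponent $0.9\le\beta\le1$;
- a real sequence $v_j$ of at most polynomial growth;
- a centre $i_0$ with $\theta=\mathrm{dist}(2i_0,\mathbb Z)>0$, so that $\Lambda_X$ has $2X$ sites.

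For $\beta=1$ and $v=0$, the potential tends to $Ar_j^2/2$ as $\kappa\to0$. For $\beta<1$ it grows subexponentially, and the local field $F_j=\mu_{j+1}-\mu_j$ satisfies $F_{j+1}/F_j\to1$. One may also take for $v_j$ any of the potentials of Ref. [12] and regard the first term of (2) as an arbitrarily weak additional wall.

For a Fock state $n$, let $N_X(n)$ be the number of its bosons in $\Lambda_X$. We call $n$ *$r$-admissible* if $N_X(n)\le X^2$ for all $X\ge r$. A state with at most $q$ bosons per site is $r$-admissible for $r\ge2q$. Let $P_r(n)$ project onto the Fock states that have the same particle number as $n$ and agree with $n$ outside $\Lambda_r$.

**Theorem 1.** *For Lebesgue almost every $\kappa>0$ there is a finite $r_0$ with the following property. For every $r\ge r_0$, every $L$ and every $r$-admissible $n$, there is an orthogonal projector $\Pi$ commuting with $H_L$ such that*

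$$
\|\Pi-P_r(n)\|\le\frac{\varepsilon_r}{2},\qquad \varepsilon_r=\exp\left(-\kappa r^\beta+3r^{0.88}\right). \tag{3}
$$

*Consequently,*

$$
\sup_{L}\,\sup_{t\in\mathbb R}\left\|\,[1-P_r(n)]\,e^{-iH_Lt}P_r(n)\right\|^2\le\varepsilon_r^2 . \tag{4}
$$

*In a compact interval $I\subset(0,\infty)$, the values of $\kappa$ with $r_0>r$ have measure at most $e^{-\sqrt r}$ for large $r$.*

Equation (4) bounds the probability that even one site beyond radius $r$ differs from its initial occupation. The state of the centre is arbitrary.

The result is not a consequence of energy conservation. At unit filling there are $16^{L+o(L)}$ states, while the spectrum has width at most $L^Ce^{\kappa L^\beta}$. For $\beta<1$ or small $\kappa$ the mean level spacing is therefore exponentially small, and very different wing patterns are nearly degenerate. We shall show that their coupling is much smaller than their splitting.

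We fix $I=[\kappa_-,\kappa_+]$. The constants $C,c>0$, and the meaning of "large", depend only on $I$ and the fixed data. Multiplying the Hamiltonian by $2\kappa^2/A$ only rescales time and brings it to the form

$$
H_X=D+W,\qquad D=\sum_{j\in\Lambda_X}e^{\kappa\lambda_j}\hat n_j,\qquad\lambda_j=r_j^\beta . \tag{5}
$$

Here $W$ contains the hopping, the interaction and the rest of the potential. It is analytic in $\kappa$. On sectors with $N\le X^2$ bosons, $\|W\|\le X^C$ for $\kappa$ in a complex neighbourhood of $I$. We write $z$ for complex values of $\kappa$.

## III. Resonances and level crossings

For a function holomorphic near a real point $\kappa_0$, let $M(\rho)$ be its maximum modulus on $|z-\kappa_0|\le\rho$.

We use Cartan's estimate [16, Ch. I, Theorem 11]. Let $f$ be holomorphic in $|z|\le2ea$, with $f(0)=1$, and let $0<s<3e/2$. Then
$$\ln|f(z)|\ge-\left[2+\ln\frac{3e}{2s}\right]\ln\max_{|z'|\le2ea}|f(z')|$$
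in $|z|\le a$, outside discs whose radii sum to at most $4sa$.

Apply this with $a=2\rho$, centred at a point where $M(\rho)$ is attained. If a function $\varphi\not\equiv0$ satisfies $M(12\rho)\le e^dM(\rho)$, then for every $\tau>0$

$$
\left|\{\kappa\in\mathbb R:\ |\kappa-\kappa_0|\le\rho,\ |\varphi(\kappa)|<\tau M(\rho)\}\right|\le500\,\rho\,\tau^{1/d}. \tag{6}
$$

A change of the occupations by an integer vector $\delta\neq0$ changes $D$ by

$$
\omega_\delta(z)=\sum_j\delta_je^{z\lambda_j}=e^{z\lambda_*}f_\delta(z), \tag{7}
$$

where $\lambda_*$ is the largest $\lambda_j$ with $\delta_j\ne0$. The first lemma says that $f_\delta$ cannot be very flat. Its potential-theoretic proof follows the treatment of polynomials with bounded coefficients by Borwein, Erdélyi and Kós [17].

**Lemma 1.** *Let $X$ be large, $d=X^{0.11}$ and $\rho_0=\min(1,\kappa_-/24)$. Let $\delta\ne0$ be supported in $\Lambda_X$, with $\sum|\delta_j|\le2X^2$. For $\kappa_0\in I$ and $0<\rho\le\rho_0$, the function $f_\delta$ satisfies*

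$$
M(12\rho)\le e^dM(\rho),\qquad M(\rho)\ge e^{-2d}(\rho/\rho_0)^d. \tag{8}
$$

*Proof.* Put $\sigma=2X^2$. Then $|f_\delta|\le\sigma$ for $\mathrm{Re}\,z\ge0$. The radii of different sites differ by at least $\theta$, so their $\lambda_j$ differ by at least $\beta\theta X^{-0.1}$. At the point $z_*=X^{0.1}\ln(2\sigma)/(\beta\theta)$ the outermost term therefore dominates, and $|f_\delta(z_*)|\ge1/2$.

The function $u=\ln(\sigma/|f_\delta|)$ is nonnegative and superharmonic in the right half-plane. On the disc $|z-\kappa_0|\le\rho_0$ it is at least $u_0=\ln(\sigma/M(\rho_0))$. The Green function $G(z)=\ln|(z+\kappa_0)/(z-\kappa_0)|$ is at most $C$ on the boundary of this disc. It vanishes on the imaginary axis and at infinity. The minimum principle gives
$$
\ln(2\sigma)\ge u(z_*)\ge \frac{u_0\,G(z_*)}{C}\ge \frac{2\kappa_-u_0}{Cz_*}.
$$
Hence $u_0\le C'X^{0.1}\ln^2X\le d$. It follows that $M(\rho_0)\ge\sigma e^{-d}$ and $M(12\rho_0)\le\sigma\le e^dM(\rho_0)$.

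By Hadamard's three-circle theorem, $M(12\rho)/M(\rho)$ is nondecreasing in $\rho$. This proves the first inequality. Applying it at most $1+\ln(\rho_0/\rho)$ times proves the second. ∎

We first remove short resonances. For large $R$ put $\ell=\lfloor R^{0.7}\rfloor$. Call $\delta$ *$R$-short* if

- it is supported on at most $\ell+1$ consecutive sites with $r_j\le R^{3/2}$,
- $\sum|\delta_j|\le2\ell$, and
- it is not supported in $\Lambda_R$.

There are at most $CR^{3/2}\,16^{\ell}\le e^{3\ell}$ such vectors. Let $\mathcal G_R$ be the set of $\kappa\in I$ for which $|f_\delta(\kappa)|\ge\exp(-R^{0.88})$ for all of them. Use Lemma 1 with $X=\lfloor R^{3/2}\rfloor$, so that $d\le R^{0.165}$, and use (6) with $\rho=\rho_0$. This gives

$$
|I\setminus\mathcal G_R|\le C\exp(3\ell-R^{0.715})\le\exp(-R^{0.7}). \tag{9}
$$

We have $|f_\delta'|\le R^C$. So for $\kappa_0\in\mathcal G_R$ and every $R$-short $\delta$,

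$$
|\omega_\delta(z)|\ge\Delta:=\tfrac14\exp(\kappa_0R^\beta-R^{0.88})\qquad\text{when } |z-\kappa_0|\le4e^{-R}. \tag{10}
$$

These large denominators allow a Schrieffer-Wolff transformation of the standard local type [18] to be carried to order $\ell$. A *pattern* $m$ is a list of occupations on $\Lambda_X\setminus\Lambda_R$. Its *block* is the span of the $N$-boson Fock states with that pattern, which we identify with a space of bosons on $\Lambda_R$.

**Lemma 2.** *Let $R$ be large, $\kappa_0\in\mathcal G_R$, $R<X\le R^{3/2}$ and $N\le X^2$. At $\kappa=\kappa_0$ there are a unitary $T_R$ and a pattern-preserving Hermitian operator $Z_R$ such that*

$$
\|T_R-1\|\le\gamma_R:=e^{-\kappa_0R^\beta+2R^{0.88}},\qquad\|T_RH_XT_R^\dagger-D-Z_R\|\le e^{-R^{1.55}}. \tag{11}
$$

*The operator $Z_R$ extends analytically to $|z-\kappa_0|\le4e^{-R}$ and is Hermitian for real $z$. On the block $m$,*

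$$
D+Z_R=\omega_m(z)+c_m(z)+K_m(z). \tag{12}
$$

*Here $c_m$ is a scalar, $K_m$ is traceless, and both are bounded by $e^{CR}$ on this disc. The matrix $K_m$ depends on $X$, $N$ and $m$ only through the set $\Lambda_X\cap\Lambda_{R+\ell}$, the part of $m$ in that set, and the number of bosons in $\Lambda_R$.*

*Proof. Construction.* Introduce a complex parameter $g$ and start from $H^{(0)}=D+gW$. For $k=1,\dots,\ell$, let $B_k$ be the coefficient of $g^k$ in $H^{(k-1)}$. Let $B_k^\delta$ be its part that changes the occupations by $\delta$. Then $[D,B_k^\delta]=\omega_\delta B_k^\delta$. Also $\|B_k^\delta\|\le\|B_k\|$, because $B_k^\delta$ is a Fourier coefficient with respect to on-site phase rotations. Define

$$
\Gamma_k={\sum_\delta}'\frac{B_k^\delta}{\omega_\delta},\qquad H^{(k)}=e^{g^k\Gamma_k}H^{(k-1)}e^{-g^k\Gamma_k}, \tag{13}
$$

where the sum omits the $\delta$ supported in $\Lambda_R$. This step leaves the lower orders unchanged. It replaces $B_k$ by $Z^{(k)}=B_k+[\Gamma_k,D]$, which is the pattern-preserving part of $B_k$. For real $z$, $\Gamma_k$ is anti-Hermitian. The formulas do not depend on $\kappa_0$.

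*Locality.* By induction, the coefficient of $g^p$, $p\ge1$, is a sum of number-conserving terms. Each term acts on at most $p+1$ consecutive sites and changes the occupations by vectors with $\sum|\delta_j|\le2p$. Indeed, division by $\omega_\delta$ preserves supports, and terms with disjoint supports commute. Each term is the same in every box containing its support. In particular, only $R$-short vectors occur in (13).

*Norms.* Take $w=R^C\ge\|W\|$ and $g_0=\Delta e^{-5\ell}/w$. For large $R$ we have $g_0\ge1/\gamma_R\ge2$. Let
$$w_k=\sup_{|g|\le g_0}\|H^{(k)}-D\|,$$
so that $w_0\le g_0w$. Cauchy's inequality gives $g_0^k\|B_k\|\le w_{k-1}$. Hence, for $|g|\le g_0$,
$$
\|g^k\Gamma_k\|\le e^{3\ell}w_{k-1}/\Delta,\qquad\|g^k[\Gamma_k,D]\|\le2w_{k-1}.
$$
Suppose that $w_{k-1}\le4^{k-1}g_0w$. The first norm is then at most $(4/e^2)^\ell\le1/10$. Now use
$$e^{\Gamma}De^{-\Gamma}-D=\int_0^1e^{s\Gamma}[\Gamma,D]e^{-s\Gamma}ds$$
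with $\Gamma=g^k\Gamma_k$. It gives $w_k\le3e^{1/5}w_{k-1}\le4^kg_0w$, which closes the induction.

Set $g=1$, $T_R=e^{\Gamma_\ell}\cdots e^{\Gamma_1}$ and $Z_R=\sum_{k\le\ell}Z^{(k)}$. Since $\|\Gamma_k\|\le g_0^{-k}/10$, we have $\|T_R-1\|\le1/g_0$. Cauchy's inequality gives $\|Z_R\|\le2\cdot4^\ell w$. It bounds the sum of the orders above $\ell$ by $2\cdot4^\ell w\,g_0^{-\ell}\le\exp(-cR^{1.6})$. This proves (11).

*Blocks.* A term of $Z_R$ whose support misses $\Lambda_R$ is a scalar on each block. Every other term is supported in $\Lambda_{R+\ell}$. Let $c_m$ be the normalized trace of $D+Z_R-\omega_m$ on the block, and let $K_m$ be the traceless remainder. The stated properties follow. ∎

Lemma 2 freezes the wings for a long but finite time. To reach infinite time we must separate the levels of different blocks, although we know almost nothing about the matrices $K_m$. The key step is to take $R$ much smaller than the radius at which two patterns differ. Away from a very small set, the eigenvalues of $K_m$ then vary too slowly with $\kappa$ to follow the energy of the wings.

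For large $Y$ put
$$R=\lfloor Y^{3/4}\rfloor,\qquad \eta=\exp(-Y^{1.15}).$$
Note that $4Y\le R^{3/2}$.

**Lemma 3.** *There is a set $\mathcal B_Y\supset I\setminus\mathcal G_R$, of measure at most $3\exp(-R^{0.7})$, such that the following holds for $\kappa\in I\setminus\mathcal B_Y$. Let $Y<X\le4Y$ and $N\le X^2$. If two patterns on $\Lambda_X\setminus\Lambda_R$ differ outside $\Lambda_Y$, then the spectra of their blocks of $D+Z_R$ are at distance at least $4\eta$.*

*Proof. Analytic branches.* Cover $\mathcal G_R$ by at most $Ce^R$ intervals of radius $e^{-R}$, with centres $\kappa_0\in\mathcal G_R$. By Lemma 2 there are at most $(R^3+1)^{2\ell+1}\le e^R$ different matrix functions $K_m$. Each has dimension at most $\mathcal N=(R^3+1)^{2R}$.

Replace each $K_m$ by its Taylor polynomial $\widehat K_m$ of degree $Y^2$ at $\kappa_0$. On $|z-\kappa_0|\le2e^{-R}$ the error is at most $e^{CR}2^{-Y^2}\le\eta/2$. For real $z$ both matrices are Hermitian, so their eigenvalues differ by at most $\eta/2$.

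Take the product of the distinct irreducible factors of $\det(E-\widehat K_m(z))$, normalized to be monic in $E$. Its discriminant with respect to $E$ is a nonzero polynomial in $z$. The eigenvalues are $O(|z|^{Y^2})$ at infinity, so this polynomial has degree at most $Y^2\mathcal N^2$. On any disc free of its zeros, the eigenvalues of $\widehat K_m$ are given by at most $\mathcal N$ analytic functions.

Put $\rho=\exp(-R\ln^2R)$. In each covering interval, discard the points within $13\rho$ of one of these zeros. The total measure discarded is at most
$$Ce^{2R}\,Y^2\mathcal N^2\rho\le e^{-R}.$$
Cover the remaining points by at most $C/\rho$ intervals of radius $\rho$, centred at remaining points $\kappa_1$. On each disc $|z-\kappa_1|\le12\rho$, all eigenvalue branches are analytic and bounded by $e^{CR}$.

*Level differences.* Fix such a disc and two patterns $m,m'$ as in the statement. Let $E(z)$ and $E'(z)$ be branches for $\widehat K_m$ and $\widehat K_{m'}$. With $\delta=m-m'$, consider

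$$
\varphi(z)=\omega_\delta(z)+\left[c_m(z)-c_{m'}(z)+E(z)-E'(z)\right]. \tag{14}
$$

Here $\lambda_*\ge Y^{0.9}$, and $|e^{(z-\kappa_1)\lambda_*}|$ lies between $1/2$ and $2$ on the disc. Apply Lemma 1 at the centre $\kappa_1$, with $d=(4Y)^{0.11}$. The maximum modulus of $\omega_\delta$ satisfies $M_\omega(12\rho)\le4e^dM_\omega(\rho)$ and
$$
M_\omega(\rho)\ge\tfrac12\exp\left(\kappa_-Y^{0.9}-2d-dR\ln^2R\right)\ge\exp(Y^{0.89}),
$$
because $dR\le CY^{0.86}$.

The bracket in (14) is at most $\exp(CY^{3/4})$, which is less than $M_\omega(\rho)/2$. Therefore
$$M_\varphi(\rho)\ge1,\qquad M_\varphi(12\rho)\le16e^dM_\varphi(\rho)\le e^{2d}M_\varphi(\rho).$$
By (6), the set where $|\varphi|<5\eta$ occupies at most $C\rho\exp(-cY^{1.04})$ of the interval.

There are at most $\exp(CY\ln Y)$ choices of $X,N,m,m',E,E'$. Summing over these and over the $C/\rho$ intervals gives a measure below $e^{-Y}$. Let $\mathcal B_Y$ consist of these sets, the discarded points and $I\setminus\mathcal G_R$. Outside $\mathcal B_Y$, returning from $\widehat K$ to $K$ reduces the separation by at most $\eta$. ∎

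The separation survives small perturbations, including nonlocal ones.

**Lemma 4.** *Take $\kappa,X,N$ as in Lemma 3. Let $P$ project onto the Fock states with given occupations on $\Lambda_X\setminus\Lambda_Y$. Let $\widetilde H$ be Hermitian, with $\|\widetilde H-H_X\|\le\eta^3$. Then $\widetilde H$ has a spectral projector $Q$ with $\|Q-P\|\le1/10$. Moreover, every orthogonal projector $P_1$ with $\|P_1-P\|\le1/10$ satisfies*

$$
\|Q-P_1\|\le2\eta^{-2}\,\|[\widetilde H,P_1]\|. \tag{15}
$$

*Proof.* The sector has dimension at most $\exp(CY\ln Y)\le\eta^{-1}$. Hilbert-Schmidt norms therefore exceed operator norms by a factor of at most $\eta^{-1}$.

Put $H_0=T_R^\dagger(D+Z_R)T_R$ and $Q_0=T_R^\dagger PT_R$. These operators commute. By Lemma 3, the spectra of $H_0$ on the range and on the kernel of $Q_0$ are $4\eta$ apart. Since $R^{1.55}\ge3Y^{1.15}$, Eq. (11) gives $\|\widetilde H-H_0\|\le2\eta^3$.

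Let $Q$ collect the eigenvalues of $\widetilde H$ within $2\eta^3$ of the first spectrum. All other eigenvalues lie within $2\eta^3$ of the second. For eigenvectors $a$ of $\widetilde H$ and $b$ of $H_0$ that belong to opposite groups,
$$\langle a|b\rangle=\frac{\langle a|\widetilde H-H_0|b\rangle}{E_a-E_b},\qquad |E_a-E_b|\ge\eta.$$
Summing squares bounds both $\|Q(1-Q_0)\|$ and $\|(1-Q)Q_0\|$ by $2\eta$. Thus $\|Q-P\|\le4\eta+2\gamma_R\le1/10$.

The same calculation in an eigenbasis of $\widetilde H$ gives
$$\|[Q,P_1]\|=\|QP_1(1-Q)\|\le\eta^{-2}\|[\widetilde H,P_1]\|.$$
Finally, $[Q,P_1]=(Q-P_1)(Q+P_1-1)$ and $(Q+P_1-1)^2=1-(Q-P_1)^2\ge1/4$. This proves (15). ∎

## IV. Transport and localization at all times

We now prove Theorem 1 by moving inwards from the ends of the chain and halving the radius at each step.

For large $r_0$, the union of the sets $\mathcal B_Y$ and $I\setminus\mathcal G_Y$ over all $Y\ge r_0$ has measure at most $e^{-\sqrt{r_0}}$. This follows from (9) and Lemma 3, since $\tfrac34\cdot0.7>\tfrac12$. The union does not depend on $L$ or $n$. Fix $\kappa$ outside it, a radius $r\ge r_0$, and an $r$-admissible $n$. We may assume $L>r$.

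Let $\mathcal H_Y$ be the space of $N_Y(n)$ bosons on $\Lambda_Y\cap\Lambda_L$. Let $\iota_Y:\mathcal H_Y\to\mathcal H_L$ append the occupations of $n$ outside $\Lambda_Y$.

For $Y<L$, let $K^Y$ be the matrix $K_m$ of Lemma 2 with inner radius $Y$ and the pattern of $n$. By that lemma, it is the same in the boxes of radius $\min(L,2Y)$ and $\min(L,4Y)$. For $Y\ge L$ put $K^Y=H_L$.

We claim that for each $Y=2^kr$ there are an isometry $V_Y:\mathcal H_Y\to\mathcal H_L$ and a Hermitian operator $E_Y$ such that

$$
H_LV_Y=V_Y(K^Y+E_Y+\mathrm{const}),\qquad\|E_Y\|\le\xi_Y:=\exp(-Y^{1.5}). \tag{16}
$$

For $Y\ge L$ take $V_Y=1$ and $E_Y=0$. Now let $Y<L$ and assume (16) at $2Y$. We work in $\mathcal H_X$ with $X=\min(L,4Y)$. Admissibility gives $N_X(n)\le X^2$, so Lemmas 2 to 4 apply.

Let $\iota:\mathcal H_Y\to\mathcal H_X$ and $\iota':\mathcal H_{2Y}\to\mathcal H_X$ be the embeddings that append $n$. Write
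$$P=\iota\iota^\dagger,\qquad P'=\iota'\iota'^\dagger,\qquad T=T_Y,\qquad T'=T_{2Y},$$
with both unitaries constructed in the box $\Lambda_X$. We transfer the error inherited from the outer region into this box by defining

$$
\widetilde H=T'^\dagger\left(D+Z_{2Y}+\iota'E_{2Y}\iota'^\dagger\right)T' . \tag{17}
$$

If $2Y\ge L$, we set $T'=1$ and $\widetilde H=H_L$ instead. In both cases
$$
\|\widetilde H-H_X\|\le2\xi_{2Y}\le2\xi_Y^2\le\eta^3,
$$
$$
\widetilde H\,T'^\dagger\iota'=T'^\dagger\iota'\,(K^{2Y}+E_{2Y}+\mathrm{const}).
$$

Let $Q$ be the spectral projector of $\widetilde H$ given by Lemma 4. It commutes with $T'^\dagger P'T'$, because $\widetilde H$ does. So $Q(1-T'^\dagger P'T')$ is a projector. Since $P\le P'$, its norm is at most $1/10+2\gamma_{2Y}<1$, and it must vanish. The range of $Q$ therefore lies in the range of $T'^\dagger\iota'$.

Next put $P_1=T^\dagger PT$. By (11),
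$$\|\widetilde H-T^\dagger(D+Z_Y)T\|\le3\xi_Y^2,$$
so $\|[\widetilde H,P_1]\|\le6\xi_Y^2$. Equation (15) gives $\|Q-P_1\|\le12\xi_Y^2\eta^{-2}$. The standard unitary [19]
$$
\Omega=\left[QP_1+(1-Q)(1-P_1)\right]\left[1-(Q-P_1)^2\right]^{-1/2}
$$
maps the range of $P_1$ onto that of $Q$. It satisfies $\|\Omega-1\|\le2\|Q-P_1\|\le24\xi_Y^2\eta^{-2}$.

Thus $O=\Omega T^\dagger\iota$ is an isometry onto an invariant subspace of $\widetilde H$, and
$$\widetilde HO=O(K^Y+E_Y+\mathrm{const})$$
with a Hermitian $E_Y$. Since $\|\widetilde H\|\le e^{CY}$,
$$
\|E_Y\|\le3\xi_Y^2+2\|\widetilde H\|\,\|\Omega-1\|\le\xi_Y .
$$

The map $\iota'^\dagger T'O$ is an isometry from $\mathcal H_Y$ into $\mathcal H_{2Y}$. It intertwines $K^Y+E_Y$ and $K^{2Y}+E_{2Y}$ up to a constant. Hence $V_Y=V_{2Y}\,\iota'^\dagger T'O$ satisfies (16), which proves the claim.

The construction also gives
$$
\|V_Y-\iota_Y\|\le\|V_{2Y}-\iota_{2Y}\|+\gamma_{2Y}+\|\Omega-1\|+\gamma_Y\le\|V_{2Y}-\iota_{2Y}\|+3\gamma_Y.
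$$
Summing over the scales gives $\|V_r-\iota_r\|\le4\gamma_r$. The projector $\Pi=V_rV_r^\dagger$ commutes with $H_L$, and $\|\Pi-P_r(n)\|\le8\gamma_r\le\varepsilon_r/2$. This is (3).

Inserting $1=\Pi+(1-\Pi)$ next to $e^{-iH_Lt}$ gives (4). Letting $r_0\to\infty$, and exhausting $(0,\infty)$ by compact intervals, completes the proof of Theorem 1. ∎

The local field at radius $r$ has size $F_r=\exp[\kappa r^\beta+O(\ln r)]$. Equation (4) therefore bounds the escape probability by $F_r^{-2+o(1)}$, a rigorous form of the local-field picture of Refs. [12,13].

For $J\ne0$ the exponent 2 cannot be improved. Take one boson per site and $L=r+1$. Let $1/t$ be twice the norm of the diagonal part of (1), so that $t=F_r^{-1+o(1)}$. In the interaction picture, a hop out of an end site has first-order amplitude at least $|J|t$. All higher orders together contribute $O(r^Ct^2)$.

The theorem also controls the participation entropies $S_q=(1-q)^{-1}\ln\sum_\alpha|\psi_\alpha|^{2q}$ in the Fock basis, with $S_1$ the Shannon entropy. Put $\mathcal N_k=(k^2+1)^{2k}$.

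**Corollary.** *Let $\kappa$, $r$ and $n$ be as in Theorem 1.*

*(a) The entropy $S_1$ of $e^{-iH_Lt}|n\rangle$, and its entanglement entropy across any cut, are bounded uniformly in $t$ and $L$.*

*(b) Some eigenstate has squared overlap at least $1/(2\mathcal N_r)$ with $|n\rangle$. For $q>1$ it has $S_q\le\frac q{q-1}\ln(2\mathcal N_r)$, independently of $L$.*

*Proof.* The state $n$ is $k$-admissible for every $k\ge r$, and $P_k(n)$ has rank at most $\mathcal N_k$. Let $p_r$ be the weight of the evolved state in $P_r(n)$. For $k>r$, let $p_k$ be its weight in $P_k(n)-P_{k-1}(n)$. By (4), $p_k\le\varepsilon_{k-1}^2$. Using $-p\ln p\le\sqrt p$, we obtain
$$
S_1\le\sum_{k\ge r}p_k(\ln\mathcal N_k-\ln p_k)\le1+\ln\mathcal N_r+\sum_{k>r}\varepsilon_{k-1}(1+\ln\mathcal N_k)<\infty.
$$
The entanglement entropy is at most $S_1$, which proves (a). For (b), the range of $\Pi$ is spanned by at most $\mathcal N_r$ orthonormal eigenstates, and $\|\Pi|n\rangle\|^2\ge1/2$. ∎

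These eigenstates have fractal dimension zero for $q>1$, in contrast to the multifractal states found numerically for a uniform tilt [12].

The sign of $A$ played no role, so the results include inverted traps, with filled or empty wings.

One may also add any number-conserving Hermitian operator on a fixed set of central sites, provided it is independent of $\kappa$ and its norm grows at most polynomially with the particle number. For large $R$ it commutes with every $\Gamma_k$, since these act only at radii above $R-\ell$. It is simply added to $Z_R$, and the proof is unchanged. Thus no finite ergodic core of this kind, however strongly mixing, starts an avalanche.

## V. Bosons in a symmetric harmonic trap

The simulations of Ref. [12] use an even number of sites with the trap centred on the middle bond. This violates our assumption $\theta>0$, and it changes the answer at infinite time. The mechanism is the symmetry argument of Kloss, Halimeh, Lazarides and Bar Lev [9], who assume a nondegenerate spectrum. Here we prove the spectral property that is needed.

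**Proposition.** *Consider (1) on the sites $1,\dots,2h$. Let $\mu_j=\mu_{2h+1-j}$, with $\mu_1,\dots,\mu_h$ distinct. For almost every $(J,U)$, every particle number and every initial state, the long-time averages of $\langle\hat n_j\rangle$ and $\langle\hat n_{2h+1-j}\rangle$ are equal. In particular, the imbalance $\sum_j(-1)^j\langle\hat n_j\rangle$ averages to zero.*

*Proof.* Fix $N\ge1$. The resultant of the characteristic polynomials in the even and odd reflection sectors is a polynomial in $(J,U)$. Where it is nonzero, every eigenspace has a definite parity, and every odd observable has zero time average. It suffices to show that the resultant does not vanish identically at $U=0$.

Number the sites of one half of the chain $k=1,\dots,h$, starting from the centre, and call their potentials $\tilde\mu_k$. Let $\epsilon_k(J,a)$ be the single-particle levels of this half chain with an extra potential $a$ on site 1. They are analytic near $(0,0)$ and even in $J$. The even and odd levels of the full chain are $\epsilon_k^\pm(J)=\epsilon_k(J,\mp J)$.

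The derivative $\partial_a\epsilon_k$ is the squared amplitude of the eigenvector on site 1. Nondegenerate perturbation theory gives
$$
\partial_a\epsilon_k=J^{2k-2}\Big[\prod_{i<k}(\tilde\mu_k-\tilde\mu_i)^{-2}+O(|J|+|a|)\Big].
$$
Hence $o_k=(\epsilon_k^+-\epsilon_k^-)/2$ vanishes to order exactly $2k-1$ at $J=0$. The functions $o_k$ are therefore linearly independent.

Consider a many-body level with occupations $m_k^\pm$ of these orbitals. The part of its energy that is odd in $J$ equals $\sum_k(m_k^+-m_k^-)\,o_k(J)$. Two levels that agree identically in $J$ must then have the same value of
$$\sum_k(m_k^+-m_k^-)=N-2\sum_km_k^-.$$
They consequently have the same parity $(-1)^{\sum_km_k^-}$. So levels of opposite parity differ for small $J\ne0$, and the resultant is not identically zero. ∎

In the staggered state $|0,1,0,1,\dots\rangle$, mirror sites start with different occupations. In every mirror pair, however far from the centre, the time-averaged occupation of at least one site thus moves by at least $1/2$. For almost all couplings, the frozen wings of the symmetric harmonic trap are therefore a transient, although the proposition gives no time scale.

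The proposition applies equally to (2) with $v=0$ and half-integer $i_0$. A steep potential alone does not guarantee localization, and the condition $\theta>0$ cannot be dropped from Theorem 1.

## VI. Conclusions

Interacting bosons at positive density can remain localized forever in a smooth potential without disorder. For the traps (2), almost every value of one parameter gives wings that keep their occupations next to an arbitrary centre, uniformly in the system size. The escape probability is set by the local field, and entanglement stays bounded. For the mirror-symmetric harmonic trap, the long-time question of Ref. [12] has the opposite answer for almost all couplings.

The proof has limits. It needs the growth of the first term in (2), although we have not optimized the bound $\beta\ge0.9$. It does not cover a pure tilt or a pure off-centre harmonic trap, where some short rearrangements cost no potential energy and the analogue of (10) fails. The radius $r_0$ that it provides is very large and is not uniform as $\kappa\to0$, so it says nothing about the numerical crossover field $F_c\approx3.3J$ of Ref. [12]. Finally, we have allowed the centre to be thermal but have not proved that it is.
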